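\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cosech}{cosech}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Global solutions for the Camassa-Choi equations]{A short proof of small data global existence and scattering for the Camassa-Choi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harrop-Griffiths and Marzuola showed that small, localized data for the Camassa-Choi equations generate global solutions that decay at the linear rate and scatter. We give a short proof of their theorem, in finite and infinite depth, under the same hypotheses and with a better rate of scattering. The sharp decay is obtained by interpolating between the scattering estimate and the energy estimate.
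\end{abstract}

\maketitle

\section{Introduction}

Long internal waves with weak transverse variation are described by the model of Choi and Camassa \cite{CC},
\begin{equation}\label{fd}
\left(u_t+\mc T_h^{-1}u_{xx}+h^{-1}u_x-uu_x\right)_x+u_{yy}=0 .
\end{equation}
Here \(u(t,x,y)\) is real, \((x,y)\in\R^2\), the depth \(h\) is positive, and \(\mc T_h^{-1}=i\coth(hD_x)\). The corresponding model for \(h=\infty\) is
\begin{equation}\label{id}
\left(u_t+\mc H^{-1}u_{xx}-uu_x\right)_x+u_{yy}=0,\qquad \mc H^{-1}=i\sgn D_x .
\end{equation}

These equations are weakly dispersive relatives of the KP-II equation. For KP-II, scattering is known for small data in the critical space \cite{HHK} and, by complete integrability, for large localized data \cite{Chen}. For \eqref{fd} and \eqref{id}, local well-posedness was studied by Linares-Pilod-Saut \cite{LPS}, who also showed that Picard iteration fails for \eqref{id} in Sobolev spaces. Global solutions for small, localized data were constructed by Harrop-Griffiths-Marzuola \cite{HM}. Their proof, the only one known to us, follows the work of Harrop-Griffiths-Ifrim-Tataru \cite{HIT} on KP-I and rests on the wave packet method of Ifrim-Tataru \cite{IT}. The purpose of this article is to give a more elementary proof.

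Set \(M_h(\xi)=\xi^2\coth(h\xi)-h^{-1}\xi\), \(M_\infty(\xi)=\xi|\xi|\) and \(m_h=M_h'\). Both equations then take the form
\[
\mc L_hu=uu_x,\qquad \mc L_h=\partial_t-iM_h(D_x)+\partial_x^{-1}\partial_y^2 .
\]
The linear flow \(S_h(t)\) is the unitary Fourier multiplier \(e^{it(M_h(\xi)-\eta^2/\xi)}\). Localization is measured by the operators
\begin{align*}
K&=S_h(t)\,y^2\partial_x\,S_h(-t)=(y-2t\partial_x^{-1}\partial_y)^2\partial_x,\\
J_h&=S_h(t)(x\partial_x+y\partial_y)S_h(-t)=x\partial_x+y\partial_y+t\,m_h(D_x)\partial_x-t\partial_x^{-1}\partial_y^2 ,
\end{align*}
the first of which is denoted by \(L_y^2\partial_x\) in \cite{HM}. With \(\|\cdot\|\) the norm of \(L^2(\R^2)\), the spaces of \cite{HM} are given by
\[
\|u\|_{X_h(t)}^2=h^{-\frac12}\|u\|^2+h^{\frac{15}2}\|\partial_x^4u\|^2+h^{-\frac92}\|Ku\|^2+h^{-\frac12}\|J_hu\|^2 ,
\]
where the powers of \(h\) are omitted if \(h=\infty\). Thus \(S_h(t)\) is an isometry from \(X_h(0)\) onto \(X_h(t)\). We write \(u\in C(I;X_h)\) if the \emph{profile} \(S_h(-t)u(t)\) belongs to \(C(I;X_h(0))\). By a \emph{solution} we mean a real distributional solution in this class.

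In finite depth the result reads as follows.

\begin{thm}\label{thm:fd}
There are absolute constants \(\epsilon_0,C>0\) with the following property. Let \(0<h<\infty\) and let \(u_0\) be real with \(\|u_0\|_{X_h(0)}\leq\epsilon\leq\epsilon_0\). Then \eqref{fd} has a unique solution \(u\in C(\R;X_h)\) with \(u(0)=u_0\), and
\begin{gather}
\|u(t)\|_{X_h(t)}\lesssim\epsilon\la h^{-2}t\ra^{C\epsilon},\\
h^2\|u_x(t)\|_{L^\infty}\lesssim\epsilon|h^{-2}t|^{-\frac12}\la h^{-2}t\ra^{-\frac12}.
\end{gather}
Moreover, there is \(W\in L^2\) with \(\|W\|=\|u_0\|\) and
\begin{equation}
h^{-\frac14}\|S_h(-t)u(t)-W\|\lesssim\epsilon^2(h^{-2}t)^{-\frac1{20}},\qquad t\geq h^2 .
\end{equation}
\end{thm}

The same proof covers infinite depth.

\begin{thm}\label{thm:id}
Theorem~\ref{thm:fd} holds for \eqref{id}, with \(X_\infty,S_\infty\) in place of \(X_h,S_h\) and all powers of \(h\) replaced by \(1\).
\end{thm}

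\begin{rem}
These are Theorems 1 and 2 of \cite{HM}, except that the scattering exponents there are \(-\frac1{96}+C\epsilon\) and \(-\frac1{48}+C\epsilon\). We have not optimized the exponent \(-\frac1{20}\).
\end{rem}

The difficulty is that the energy estimate requires \(u_x\) to decay exactly like \(t^{-1}\), while the energy itself may grow. In \cite{HM} the solution is split into hyperbolic and elliptic parts, the sharp decay is recovered from an ODE for its wave packet coefficients, and scattering is proved afterwards. We reverse this order. The linear decay estimate has room to spare: for \(h=1\) and \(t\geq1\),
\[
\|\partial_xS_1(t)\phi\|_{L^\infty}\lesssim t^{-1}\|\phi\|^{\frac1{32}}\|\phi\|_{X_1(0)}^{\frac{31}{32}} .
\]
We apply it to the increment of the profile over \([2^j,2^{j+1}]\). If the energy grows slowly, this increment is \(O(2^{-j/20})\) in \(L^2\), which outweighs the growth of the second factor. The sum over \(j\) converges and gives the sharp decay. No asymptotic description of the solution is needed.

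The second simplification is to use the coordinates that transform the KP equation into the cylindrical KP equation \cite{Johnson,LMS}. In these coordinates the transverse dispersion has a coefficient \(t^{-2}\). Our normal forms, in the sense of Shatah \cite{Shatah}, can therefore be one-dimensional. They are averages of products of translates, and are estimated by H\"older's inequality. As a result we use no wave packets, eikonal equation, hyperbolic/elliptic decomposition, pseudodifferential calculus or Coifman-Meyer theorem. Apart from basic Fourier and functional analysis, we quote only van der Corput's lemma and the Gagliardo-Nirenberg inequalities on the line.

Several ingredients come from earlier work. The variable \(x+y^2/4t\), the energy estimates for \(\partial_x^4u\) and \(Ku\), and the use of \(Ju+tuu_x\) for short times follow \cite{HIT,HM}. Both papers prove scattering with a frequency-truncated normal form, and \cite{HM} also uses a normal form to estimate \(Ju\). The correction that we use for \(Ju\) is of the type constructed by Ifrim-Saut \cite{IS} for the Intermediate Long Wave equation. They observed that its symbol is nonsingular, and they too derive fixed-time bounds from the dispersive estimate. Bounding a weak norm of the profile while a strong norm grows slowly is a standard scheme \cite{HN}, often carried out on dyadic time intervals \cite{IP}. Finally, \cite{HIT,HM} interpolate between their energy and scattering bounds, once both are proved, to obtain regularity of \(W\). Our observation is that such an interpolation closes the bootstrap.

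The rescaling \(u\mapsto hu(h^2t,hx,h^{\frac32}y)\) reduces Theorem~\ref{thm:fd} to \(h=1\), and the symmetry \(u\mapsto u(-t,-x,y)\) reduces both theorems to \(t\geq0\). From now on \(h\in\{1,\infty\}\), and we omit the subscript \(h\).

Section~\ref{sect:prelim} introduces the coordinates and two bilinear operators. Section~\ref{sect:energy} contains the local theory and the energy estimate, and Section~\ref{sect:pointwise} the linear decay estimate. In Section~\ref{sect:incr} we estimate the increments of the profile and prove both theorems.

\section{Preliminaries}\label{sect:prelim}

\subsection{Littlewood-Paley decomposition}
Fix a real, even \(\chi\in C_0^\infty((-2,2))\) equal to \(1\) on \([-1,1]\). For \(N\in2^\Z\) let
\[
P_{\leq N}=\chi(D/N),\qquad P_{>N}=1-P_{\leq N},\qquad g_N=(P_{\leq N}-P_{\leq N/2})g,
\]
where \(D\) always acts in the first spatial variable.

Identities involving \(\partial_x^{-1}\), or multipliers built from \(M\), are understood by duality with Schwartz functions whose \(x\)-frequencies lie in a compact subset of \(\R\setminus\{0\}\). This class is dense in \(L^2\). It is preserved by these multipliers, by \(S(t)\), by differential operators with polynomial coefficients and by the change of variables below, which justifies the commutations that we perform. The convention does not alter \(X(0)\), because the commutators of its defining operators with \(P_{\leq N}-P_{\leq1/N}\) tend to zero strongly on \(L^2\) as \(N\to\infty\). If \(w\in L^\infty_tL^2\) and \(F\in L^1_tL^2\), then \(\mc Lw=F\) is equivalent to Duhamel's formula \(\partial_t(S(-t)w)=S(-t)F\).

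\subsection{Cylindrical coordinates}
For \(t>0\) we associate with \(u\) the function
\begin{equation}\label{cyl}
v(t,z,\theta)=t^{\frac12}u\left(t,z-\tfrac14t\theta^2,t\theta\right).
\end{equation}
The map \(u\mapsto v\) is unitary on \(L^2\), and the letters \(u,v\) will always be related in this way. Define
\[
A=\partial_z^{-1}\partial_\theta^2,\qquad\Lambda=(z+t\,m(D))\partial_z,\qquad\mc P_0=\partial_t-iM(D),\qquad\mc P=\mc P_0+t^{-2}A .
\]
By the chain rule, \(\partial_z\), \(-2\partial_\theta\) and \(\partial_t\) acting on \(v\) correspond respectively to
\[
\partial_x,\qquad y\partial_x-2t\partial_y,\qquad\partial_t+\frac1{2t}+\frac yt\partial_y-\frac{y^2}{4t^2}\partial_x
\]
acting on \(u\). Since \(K=\partial_x^{-1}(y\partial_x-2t\partial_y)^2=y^2\partial_x-4ty\partial_y-2t+4t^2\partial_x^{-1}\partial_y^2\), we obtain the correspondences
\[
K\leftrightarrow4A,\qquad J\leftrightarrow\Lambda-t^{-1}A-\tfrac12,\qquad\mc L\leftrightarrow\mc P .
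\]
The equation becomes
\begin{equation}\label{veq}
\mc Pv=t^{-\frac12}vv_z .
\end{equation}
We set
\[
\|u\|_{Z(t)}^2=\|u\|^2+\|\partial_x^4u\|^2+\|Ku\|^2,\qquad\|v\|_Z^2=\|v\|^2+\|\partial_z^4v\|^2+\|4Av\|^2 .
\]
These two quantities are equal, and
\begin{equation}\label{Xequiv}
\|u\|_{X(t)}\sim\|v\|_Z+\|\Lambda v\|\qquad\text{uniformly for }t\geq1 .
\end{equation}

\subsection{The resonance function}
Write \(g^a(z,\theta)=g(z+a,\theta)\). A finite real measure \(\rho\) on \(\R^2\), symmetric under \((a,b)\mapsto(b,a)\), defines a symmetric bilinear operator
\begin{equation}\label{B}
B[g_1,g_2]=\int g_1^a\,g_2^b\,d\rho(a,b),\quad\text{with symbol}\quad\beta(\xi_1,\xi_2)=\int e^{i(a\xi_1+b\xi_2)}\,d\rho(a,b).
\end{equation}
It obeys H\"older's inequality with constant \(|\rho|(\R^2)\). For an odd function \(F\) let
\[
\Delta F=F(\xi_1+\xi_2)-F(\xi_1)-F(\xi_2).
\]
The resonance function of \(\mc P_0\) is \(\Omega=\Delta M\).

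\begin{lem}\label{lem:symbols}
\emph{(i)} There is an operator \(R\) of the form \eqref{B}, with \(\int(1+|b|)\,d|\rho|<\infty\), whose symbol satisfies \(r\,\Omega=\Delta(\xi m)\).

\emph{(ii)} For each \(\nu\geq1\) there is an operator \(Q\) of the form \eqref{B}, with \(|\rho|(\R^2)\lesssim\nu^2\), whose symbol satisfies \(q\,\Omega=\xi_1\xi_2(\xi_1+\xi_2)\) for \(|\xi_1|,|\xi_2|\leq2\nu\).
\end{lem}

\begin{proof}
Let \(\xi_3=-\xi_1-\xi_2\) and
\[
\sigma_F=\frac{\Delta F}{\xi_1\xi_2(\xi_1+\xi_2)}=\frac{F(\xi_1)+F(\xi_2)+F(\xi_3)}{\xi_1\xi_2\xi_3}.
\]
This function is even and symmetric in \(\xi_1,\xi_2,\xi_3\), so it suffices to study it in the sector \(0\leq\xi_1\leq\xi_2\). There
\begin{equation}\label{sigma}
\sigma_F=\int_0^1\frac{F'(\xi_2+s\xi_1)-F'(s\xi_1)}{\xi_2(\xi_1+\xi_2)}\,ds=\int_0^1\!\!\int_0^1\frac{F''(s\xi_1+s'\xi_2)}{\xi_1+\xi_2}\,ds\,ds' .
\end{equation}
The symbols below are real, even and symmetric, so their measures are real and symmetric.

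\emph{Infinite depth.} Here \(\xi m=2M\), so we take \(r=2\). Also \(1/\sigma_M=\frac14\sum_j|\xi_j|\), so we take \(q=\frac14\sum_j|\xi_j|\chi(\xi_j/4\nu)\). The function \(|\xi|\chi(\xi)\) lies in \(H^1(\R)\), and hence has an integrable Fourier transform. Each summand of \(q\) is therefore the symbol of a measure of total variation \(O(\nu)\) carried by a line.

\emph{Finite depth.} For \(\xi>0\),
\[
M''=2\coth\xi\,(1+\xi^2\cosech^2\xi)-4\xi\cosech^2\xi\geq4\xi(\cosh\xi-1)\cosech^2\xi>0 .
\]
Since \(M''=2\xi+O(\xi^3)\) at zero and \(M''\to2\) at infinity,
\begin{equation}\label{convex}
\min\{\xi,1\}\lesssim M''(\xi)\lesssim1,\qquad\xi>0 .
\end{equation}
(This also holds in infinite depth.) The higher derivatives of \(M\) are bounded. Moreover \(\xi m=2M+\xi-k\), where \(k=\xi^3\cosech^2\xi\) is an odd Schwartz function.

If \(F\) is smooth and odd, then \(\Delta F\) vanishes on the three lines \(\xi_j=0\), so \(\sigma_F\) is smooth on \(\R^2\). In the sector we have, for every multi-index \(\alpha\),
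\[
\sigma_M\gtrsim\la\xi_2\ra^{-1},\qquad|\partial^\alpha\sigma_M|\lesssim_\alpha\la\xi_2\ra^{-1},\qquad|\partial^\alpha\sigma_k|\lesssim_\alpha\la\xi_1\ra^{-1}\la\xi_2\ra^{-2}.
\]
The first bound follows from \eqref{convex} and the second formula in \eqref{sigma}. The others follow from smoothness if \(\xi_2\leq1\). If \(\xi_2\geq1\) they follow by differentiating the first formula, using \(\int_0^1\la s\xi_1\ra^{-2}ds\lesssim\la\xi_1\ra^{-1}\) for \(\sigma_k\). Consequently
\[
|\partial^\alpha(1/\sigma_M)|\lesssim_\alpha\la\xi_2\ra,\qquad|\partial^\alpha(\sigma_k/\sigma_M)|\lesssim_\alpha\la\xi_1\ra^{-1}\la\xi_2\ra^{-1}.
\]
Thus \(\sigma_k/\sigma_M\in H^3(\R^2)\). By the Cauchy-Schwarz inequality its Fourier transform is integrable against \(1+|a|+|b|\), which proves (i) with \(r=2-\sigma_k/\sigma_M\). Likewise (ii) holds with \(q=\chi(\xi_1/2\nu)\chi(\xi_2/2\nu)/\sigma_M\), since \(\|q\|_{H^2(\R^2)}\lesssim\nu^2\).
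\end{proof}

For \(B\) as in \eqref{B}, the quadratic expression \(\mc P_0B[g,g]-2B[g,\mc P_0g]\) has symbol \(-i\Omega\beta\). Therefore
\begin{align}
\tfrac12\mc P_0R[g,g]&=R[g,\mc P_0g]-H(g),\qquad H(g):=m(D)(gg_z)-g\,m(D)g_z,\label{Rid}\\
\tfrac12\mc P_0Q[g,g]&=Q[g,\mc P_0g]+g_zg_{zz},\label{Qid}
\end{align}
where in \eqref{Qid} the \(z\)-frequencies of \(g\) must lie in \([-2\nu,2\nu]\). We only use these identities for functions that are bounded in \(Z\) and Lipschitz in time with values in \(L^2\). The next lemma shows that all the terms are then well defined.

\subsection{Sobolev estimates}
Decay will be measured in the norm
\[
\|v\|_Y=\sup_NN^{\frac34}\la N\ra^{\frac38}\|v_N\|_{L^\infty}+\|v_{zz}\|_{L^2_\theta L^\infty_z}.
\]
We use two elementary inequalities for functions of \(\theta\in\R\):
\begin{equation}\label{1d}
\|g\|_{L^\infty}\lesssim\|g\|_{L^2}^{\frac34}\|g''\|_{L^2}^{\frac14},\qquad\|g'\|_{L^4}^2\leq3\|g\|_{L^\infty}\|g''\|_{L^2}.
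\end{equation}
The first also holds for functions with values in a Hilbert space. The second, for real \(g\), comes from \(\int(g')^4=-3\int g(g')^2g''\). Squaring it and integrating in \(z\) gives the same inequality on \(\R^2\).

\begin{lem}\label{lem:sobolev}
For real \(v\in Z\),
\begin{gather}
\|v_N\|_{L^\infty_\theta L^2_z}\lesssim N^{\frac14}\la N\ra^{-3}\|v\|_Z,\label{S1}\\
\|v\|_{L^\infty_\theta L^2_z}+\|v\|_{L^\infty}+\|v\|_Y\lesssim\|v\|_Z,\label{S2}\\
\|v_z\|_{L^\infty}\lesssim\|v\|_Y,\qquad\|v_\theta\|_{L^4}^2\lesssim\|v\|_Y\|Av\|.\label{S3}
\end{gather}
Further, for \(B\) as in \eqref{B},
\begin{equation}\label{Leibniz}
A\,B[v,v_z]=\partial_zB[v,Av]-B[v_z,Av]+B[v_\theta,v_\theta].
\end{equation}
\end{lem}

\begin{proof}
We have \(\|v_N\|\lesssim\la N\ra^{-4}\|v\|_Z\) and \(\|\partial_\theta^2v_N\|\lesssim N\|Av\|\), so \eqref{1d} gives \eqref{S1}. Bernstein's inequality in \(z\) then gives \(\|v_N\|_{L^\infty}\lesssim N^{\frac34}\la N\ra^{-3}\|v\|_Z\). These bounds and the embedding \(H^1_z\subset L^\infty_z\) imply \eqref{S2}.

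Next, \(N\|v_N\|_{L^\infty}\leq\min\{N,N^{-1}\}^{\frac18}\|v\|_Y\). Hence \eqref{S3} follows by summing
\[
\|\partial_zv_N\|_{L^\infty}\lesssim N\|v_N\|_{L^\infty},\qquad\|\partial_\theta v_N\|_{L^4}\lesssim\left(N\|v_N\|_{L^\infty}\|Av\|\right)^{\frac12}.
\]
Finally, the left side of \eqref{Leibniz} is \(\frac12\partial_\theta^2B[v,v]\), and \(v_{\theta\theta}=\partial_zAv\). So for \(P_{\leq N}v\in H^2(\R^2)\) the identity is the Leibniz rule. We let \(N\to\infty\), using \eqref{S2} and \eqref{S3}.
\end{proof}

In the original variables the lemma gives
\begin{equation}\label{short}
\|u\|_{L^\infty}+\|u_x\|_{L^\infty}\lesssim t^{-\frac12}\|u\|_{Z(t)},\qquad\|u_x\|_{L^\infty}\lesssim t^{-\frac12}\|v\|_Y .
\end{equation}

\section{Local existence and energy estimates}\label{sect:energy}

This section is devoted to the following two statements.

\begin{prop}\label{prop:local}
Each real \(u_0\in X(0)\) generates a unique maximal solution \(u\in C([0,T^*);X)\), and \(\|u(t)\|=\|u_0\|\). If \(T^*<\infty\), then \(\|u(t)\|_{X(t)}\) is unbounded. If \(\|u_0\|_{X(0)}\leq\epsilon\ll1\), then \(T^*>1\) and \(\|u(t)\|_{X(t)}\lesssim\epsilon\) on \([0,1]\).
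\end{prop}

\begin{prop}\label{prop:energy}
Suppose that a solution satisfies \(\|v(t)\|_Y\leq\kappa t^{-\frac12}\) on \([1,T]\), where \(\kappa\leq1\). Then, with absolute constants,
\[
\|u(t)\|_{X(t)}\lesssim\|u(1)\|_{X(1)}\,t^{C\kappa},\qquad1\leq t\leq T .
\]
\end{prop}

Both rest on the \(L^2\) estimate for the linearized equation, which we prove for weak solutions by Friedrichs' mollifier argument.

\begin{lem}\label{lem:linear}
Let \(I\) be a compact interval, and let \(a,w,F\) be real with \(a,a_x\in L^1(I;L^\infty)\), \(w\in L^\infty(I;L^2)\) and \(F\in L^1(I;L^2)\). If \(\mc Lw=(aw)_x+F\), then \(w\) has a representative in \(C(I;L^2)\), and for \(s<t\) in \(I\),
\begin{equation}\label{lin}
\big|\|w(t)\|-\|w(s)\|\big|\leq\int_s^t\big(\|a_x\|_{L^\infty}\|w\|+\|F\|\big)\,dt' .
\end{equation}
\end{lem}

\begin{proof}
The function \(w^n=P_{\leq n}w\) solves
\[
\mc Lw^n=(aw^n)_x+F^n,\qquad F^n=P_{\leq n}F+\partial_x[P_{\leq n},a]w .
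\]
If \(\varphi\) is the convolution kernel of \(P_{\leq1}\), the operator \(\partial_x[P_{\leq n},a]\) has kernel
\[
\partial_x\big\{n\varphi(n(x-x'))(a(x')-a(x))\big\}
\]
for each \(t,y\). Its norm on \(L^2\) is thus \(O(\|a_x\|_{L^\infty})\). It tends to zero on functions with one \(x\)-derivative in \(L^2\), and hence strongly. By dominated convergence, \(F^n\to F\) in \(L^1L^2\).

By Duhamel's formula \(w^n\in C(I;L^2)\) and \(\frac d{dt}\|w^n\|^2=\int\big(a_x(w^n)^2+2F^nw^n\big)\). So \eqref{lin} holds for \((w^n,F^n)\), and likewise for the differences \((w^n-w^{n'},F^n-F^{n'})\). As \(w^n(s)\to w(s)\) for almost every \(s\), the sequence is Cauchy in \(C(I;L^2)\). We pass to the limit.
\end{proof}

We will also need that, for \(\Gamma\in\{1,\partial_x^4,K\}\) and real \(u\in Z(t)\),
\begin{equation}\label{Gamma}
\Gamma(uu_x)=(u\,\Gamma u)_x+F_\Gamma,\qquad\|F_\Gamma\|\lesssim t^{-\frac12}\|v\|_Y\|\Gamma u\| .
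\end{equation}
For \(\Gamma=1\) this follows from \eqref{short}. For \(\Gamma=K\) it follows from \eqref{S3} and from \eqref{Leibniz} for the ordinary product. For \(\Gamma=\partial_x^4\) we have \(F_\Gamma=4u_x\partial_x^4u+10u_{xx}u_{xxx}\), and we use \eqref{short} and the Gagliardo-Nirenberg inequalities \cite{Nirenberg}
\[
\|\partial_x^ju_x\|_{L^{6/j}}\lesssim\|u_x\|_{L^\infty}^{1-\frac j3}\|\partial_x^4u\|^{\frac j3},\qquad j=1,2 .
\]
These hold for each fixed \(y\), and hence on \(\R^2\).

\begin{proof}[Proof of Proposition~\ref{prop:local}]
\emph{Uniqueness.} The difference of two solutions \(u,u'\) satisfies the hypotheses of Lemma~\ref{lem:linear} with \(a=\frac12(u+u')\) and \(F=0\), by \eqref{short}. Uniqueness follows from Gronwall's inequality. The \(L^2\) norm is conserved because \(uu_x\in L^1_{\rm loc}L^2\) and \(\int u^2u_x=0\).

\emph{Existence in \(Z\).} Take data \(u(t_0)\in Z(t_0)\) of norm \(E\), at any time \(t_0\geq0\). The projection \(\Pi_n=\mathbf 1_{[-n,n]}(D_x)\) commutes with each \(\Gamma\). By \eqref{Gamma}, \eqref{S2} and \eqref{short},
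\[
\|\Pi_n(uu_x)\|_{Z(t)}\lesssim nt^{-\frac12}\|u\|_{Z(t)}^2,\qquad n\geq1,
\]
and polarization gives the corresponding bilinear bound. We may therefore solve
\[
\mc Lu^n=\Pi_n(u^nu^n_x),\qquad u^n(t_0)=\Pi_nu(t_0),
\]
by Picard iteration for the profile in \(Z(0)\). Since \(\Pi_nu^n=u^n\), an integration by parts and \eqref{Gamma} give
\[
\frac d{dt}\|u^n\|_{Z(t)}^2\lesssim t^{-\frac12}\|u^n\|_{Z(t)}^3
\]
uniformly in \(n\). So \(u^n\) exists and satisfies \(\|u^n\|_{Z(t)}\leq2E\) on \(I=[t_0,t_0+cE^{-2}]\), where \(c>0\) is absolute.

The function \(u^n\) solves the original equation up to the error \((\Pi_n-1)(u^nu^n_x)\), whose \(L^2\) norm is \(O(n^{-1}t^{-\frac12}E^2)\). Lemma~\ref{lem:linear}, applied to differences, shows that \(u^n\) converges in \(C(I;L^2)\). The limit \(u\) solves the equation, and \(\|u\|_{Z(t)}\leq2E\). Each \(\Gamma u\) is weakly continuous in \(L^2\), and hence strongly continuous by \eqref{Gamma} and Lemma~\ref{lem:linear}. Starting from \(t_0=0\) and iterating, we continue \(u\) for as long as its \(Z(t)\) norm stays bounded.

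\emph{The operator \(J\).} Suppose that \(u\) has been constructed on \([0,T]\). Let \(\Sigma=t\partial_t+x\partial_x+y\partial_y\) and \(p=\xi m-M\). By \eqref{convex}, \(|p|\lesssim\xi^2\). The identity \(J+t\mc L=\Sigma+itp(D)\) gives
\begin{equation}\label{JSigma}
Ju=\Sigma u+itp(D)u-tuu_x .
\end{equation}
By \eqref{short}, the last two terms belong to \(C([0,T];L^2)\).

For \(\frac12<\lambda<1\) let \(u^\lambda=u(\lambda t,\lambda x,\lambda y)\) and \(d^\lambda=(u^\lambda-u)/(\lambda-1)\). Then
\[
\mc Ld^\lambda=\tfrac12\big((u^\lambda+u)d^\lambda\big)_x+i\,\frac{\lambda M(D/\lambda)-M(D)}{\lambda-1}\,u^\lambda,\qquad\|d^\lambda(0)\|\lesssim\|(x\partial_x+y\partial_y)u_0\| .
\]
Since \(\partial_\lambda(\lambda M(\xi/\lambda))=-p(\xi/\lambda)\), the last multiplier in the equation is \(O(\xi^2)\) uniformly in \(\lambda\). Lemma~\ref{lem:linear} therefore bounds \(d^\lambda\) uniformly in \(L^\infty L^2\). As \(\lambda\to1\), we have \(u^\lambda\to u\) in \(C([0,T];L^2)\) and \(d^\lambda\to\Sigma u\) in distributions, hence weakly-\(*\) in \(L^\infty L^2\). Thus
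\[
\mc L\Sigma u=(u\,\Sigma u)_x-ip(D)u ,
\]
and \(\Sigma u\in C([0,T];L^2)\) by Lemma~\ref{lem:linear}. Now \eqref{JSigma} shows that \(u\in C([0,T];X)\).

If \(\|u_0\|_{X(0)}\leq\epsilon\ll1\), then \(T^*>1\) and \(\|u\|_{Z(t)}\leq2\epsilon\) on \([0,1]\). On this interval the bound for \(d^\lambda\) is \(O(\epsilon)\), and so is each term in \eqref{JSigma}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
By \eqref{short}, \(\|u_x\|_{L^\infty}\lesssim\kappa t^{-1}\). So \eqref{Gamma}, Lemma~\ref{lem:linear} and Gronwall's inequality give
\begin{equation}\label{Zgrowth}
\|v(t)\|_Z\lesssim\|v(1)\|_Z\,t^{C\kappa}.
\end{equation}
By \eqref{Xequiv} it remains to estimate \(\Lambda v\). We use the corrected quantity
\[
w=\Lambda v+t^{\frac12}R[v,v_z],\qquad\text{which satisfies}\qquad\|w-\Lambda v\|\lesssim\kappa\|v\| .
\]

\emph{The equation for \(w\).} We have \([\mc P_0,\Lambda]=0\), \([A,\Lambda]=-A\) and
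\[
\Lambda(vv_z)=(v\Lambda v)_z-vv_z+t\,\partial_zH(v).
\]
Hence \eqref{veq} gives
\[
\mc P\Lambda v=t^{-\frac12}(v\Lambda v)_z-t^{-\frac12}vv_z-t^{-2}Av+t^{\frac12}\partial_zH(v).
\]
On the other hand \(R[v,v_z]=\frac12\partial_zR[v,v]\) and \(\mc P_0v=t^{-\frac12}vv_z-t^{-2}Av\). So \eqref{Rid} and \eqref{Leibniz} give
\[
\mc PR[v,v_z]=-\partial_zH(v)+t^{-\frac12}\partial_zR[v,vv_z]+t^{-2}\big(R[v_\theta,v_\theta]-R[v_z,Av]\big).
\]
The terms containing \(H\) cancel in \(\mc Pw\), leaving
\begin{equation}\label{weq}
\mc Pw=t^{-\frac12}(vw)_z+F_1+F_2,
\end{equation}
where
\begin{align*}
F_1&=-t^{-2}Av+t^{-\frac12}\big(\tfrac12R[v,v_z]-vv_z\big)+t^{-\frac32}\big(R[v_\theta,v_\theta]-R[v_z,Av]\big),\\
F_2&=\partial_z\big(R[v,vv_z]-vR[v,v_z]\big)=\int\partial_z\big(v^a(v^b-v)v^b_z\big)\,d\rho(a,b).
\end{align*}

\emph{The source terms.} H\"older's inequality and \eqref{S3} give \(\|F_1\|\lesssim(t^{-2}+\kappa t^{-1})\|v\|_Z\). In \(F_2\) we distribute the derivative. When it falls on the last factor we use \(|v^b-v|\leq|b|\|v_z\|_{L^\infty}\). This yields
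\[
\big\|\partial_z\big(v^a(v^b-v)v^b_z\big)\big\|\leq4\|v\|\|v_z\|_{L^\infty}^2+|b|\,\|v\|_{L^\infty_\theta L^2_z}\|v_z\|_{L^\infty}\|v_{zz}\|_{L^2_\theta L^\infty_z}.
\]
By Lemmas~\ref{lem:symbols}(i) and~\ref{lem:sobolev}, \(\|F_2\|\lesssim\|v\|_Y^2\|v\|_Z\leq\kappa^2t^{-1}\|v\|_Z\).

In the original variables, \eqref{weq} is the equation of Lemma~\ref{lem:linear} with \(a=u\). Hence
\[
\|w(t)\|\leq\|w(1)\|+C\int_1^t\Big(\kappa s^{-1}\|w\|+(s^{-2}+\kappa s^{-1})\|v\|_Z\Big)\,ds .
\]
By \eqref{Zgrowth}, the terms containing \(\|v\|_Z\) contribute \(O(\|v(1)\|_Zt^{C\kappa})\). Gronwall's inequality completes the proof.
\end{proof}

\section{Pointwise bounds}\label{sect:pointwise}

In this section \(t\geq1\) is fixed and \(u\) is an arbitrary element of \(X(t)\). What matters in the following estimate is the positive power of the \(L^2\) norm.

\begin{prop}\label{prop:decay}
We have \(\|v\|_Y\lesssim t^{-\frac12}\|u\|^{\frac1{32}}\|u\|_{X(t)}^{\frac{31}{32}}\).
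\end{prop}

We deduce it from a frequency-localized version.

\begin{lem}\label{lem:dyadic}
For \(N\in2^\Z\),
\begin{align}
\|v_N\|_{L^2_\theta L^\infty_z}&\lesssim t^{-\frac12}N^{-1}\la N\ra^{\frac12}\|v_N\|^{\frac12}\|u\|_{X(t)}^{\frac12},\label{D1}\\
\|v_N\|_{L^\infty}&\lesssim t^{-\frac12}N^{-\frac34}\la N\ra^{\frac12}\|v_N\|^{\frac14}\|u\|_{X(t)}^{\frac34}.\label{D2}
\end{align}
\end{lem}

\begin{proof}
Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} states that if \(\Phi\) is real and smooth with \(|\Phi''|\geq\lambda\) on an interval \(I\), then
\[
\Big|\int_Ie^{i\Phi}\varphi\,d\xi\Big|\lesssim\lambda^{-\frac12}\big(\|\varphi\|_{L^\infty}+\|\varphi'\|_{L^1}\big).
\]
We apply it with \(\Phi=z\xi+tM(\xi)\) on the two intervals \(N/4\leq|\xi|\leq4N\), using \eqref{convex}. For \(g=e^{-itM(D)}v_N\) and each \(\theta\) this gives
\begin{equation}\label{disp}
\|v_N\|_{L^\infty_z}\lesssim t^{-\frac12}N^{-\frac12}\la N\ra^{\frac12}\|g\|_{L^1_z}.
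\end{equation}

Write \(v_N=\varphi(D)v_z\), where \(|\varphi|+|\xi\varphi'|\lesssim N^{-1}\). Then
\[
e^{itM(D)}(zg)=(z+t\,m(D))v_N=\varphi(D)\Lambda v+i\varphi'(D)v_z .
\]
By \eqref{Xequiv} we therefore have
\begin{equation}\label{gbounds}
\|g\|=\|v_N\|,\qquad\|zg\|\lesssim N^{-1}\|u\|_{X(t)},\qquad\|g_{\theta\theta}\|\lesssim N\|u\|_{X(t)}.
\end{equation}
We may assume \(g\neq0\). Let \(\ell=\|zg\|/\|g\|\) and \(\omega=\ell+|z|\), so that \(\|\omega g\|\leq2\|zg\|\). The Cauchy-Schwarz inequality gives
\[
\|g\|_{L^2_\theta L^1_z}\leq\|\omega^{-1}\|_{L^2_z}\|\omega g\|\lesssim\|g\|^{\frac12}\|zg\|^{\frac12}.
\]
By \eqref{1d} and H\"older's inequality with exponents \(2,\frac83,8\),
\[
\|g\|_{L^\infty_\theta L^1_z}\lesssim\int\|g\|_{L^2_\theta}^{\frac34}\|g_{\theta\theta}\|_{L^2_\theta}^{\frac14}\,dz\leq\|\omega^{-\frac34}\|_{L^2_z}\|\omega g\|^{\frac34}\|g_{\theta\theta}\|^{\frac14}\lesssim\|g\|^{\frac14}\|zg\|^{\frac12}\|g_{\theta\theta}\|^{\frac14}.
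\]
We insert these two bounds and \eqref{gbounds} into \eqref{disp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Normalize \(\|u\|_{X(t)}=1\). Since \(\|v_N\|\lesssim\min\{\|u\|,\la N\ra^{-4}\}\),
\[
\|v_N\|^{\frac14}\lesssim\|u\|^{\frac1{32}}\la N\ra^{-\frac78},\qquad\|v_N\|^{\frac12}\lesssim\|u\|^{\frac1{32}}\la N\ra^{-\frac{15}8}.
\]
The first bound and \eqref{D2} control the supremum in the \(Y\) norm. The second and \eqref{D1} give
\[
\|v_{zz}\|_{L^2_\theta L^\infty_z}\lesssim t^{-\frac12}\|u\|^{\frac1{32}}\sum_NN\la N\ra^{-\frac{11}8}\lesssim t^{-\frac12}\|u\|^{\frac1{32}}.\qedhere
\]
\end{proof}

\section{Increments of the profile}\label{sect:incr}

Let \(u\) be the maximal solution from Proposition~\ref{prop:local}, and let \(f(t)=S(-t)u(t)\) be its profile.

\subsection{The \(L^2\) estimate}
The bound \(\|uu_x\|\lesssim t^{-1}\|u\|_{X(t)}^2\) just fails to be integrable in time. We gain a small power of \(t\) directly at very low and very high frequencies, and by a normal form at the remaining ones.

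\begin{prop}\label{prop:incr}
Let \(1\leq T\leq T'\leq2T\) with \(T'<T^*\), and suppose that \(\|u(t)\|_{X(t)}\leq E\) on \([T,T']\). Then
\[
\|f(T')-f(T)\|\lesssim T^{-\frac1{18}}E^2(1+E).
\]
\end{prop}

\begin{proof}
Fix dyadic numbers \(\mu<1\leq\nu\) with \(\mu\sim T^{-\frac14}\) and \(\nu\sim T^{\frac18}\). For \(t\in[T,T']\) set
\[
\tilde v=\sum_{\mu<N\leq\nu}v_N,\qquad\psi=\partial_z^{-1}\tilde v .
\]
Since \(\|v_N\|\lesssim\la N\ra^{-4}E\), summing \eqref{D2} gives
\begin{equation}\label{sup}
\|\tilde v\|_{L^\infty}\lesssim t^{-\frac12}\mu^{-\frac34}E,\qquad\|\psi\|_{L^\infty}\lesssim t^{-\frac12}\mu^{-\frac74}E .
\end{equation}

\emph{Low and high frequencies.} For \(N\leq N'\), the estimates \eqref{S1} and \eqref{D1} give
\[
\|\partial_z(v_Nv_{N'})\|\lesssim N'\|v_N\|_{L^\infty_\theta L^2_z}\|v_{N'}\|_{L^2_\theta L^\infty_z}\lesssim t^{-\frac12}N^{\frac14}\la N\ra^{-3}\la N'\ra^{-\frac32}E^2 .
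\]
Only pairs with \(N\leq\mu\) or \(N'>\nu\) occur in \(v^2-\tilde v^2\). In addition, by \eqref{sup},
\[
\|P_{\leq\mu}\partial_z(\tilde v^2)\|\lesssim\mu\|\tilde v\|_{L^\infty}\|\tilde v\|\lesssim t^{-\frac12}\mu^{\frac14}E^2 .
\]
Summing, we find that \(G=vv_z-P_{>\mu}(\tilde v\tilde v_z)\) satisfies
\begin{equation}\label{Gbound}
t^{\frac12}\|G\|\lesssim\big(\mu^{\frac14}\log(2/\mu)+\nu^{-\frac32}\big)E^2\lesssim T^{-\frac1{18}}E^2 .
\end{equation}

\emph{The remaining frequencies.} With \(Q\) from Lemma~\ref{lem:symbols}(ii), let
\[
\mc N=\tfrac12t^{-\frac12}P_{>\mu}Q[\psi,\psi].
\]
By \eqref{veq} and \eqref{Qid},
\begin{equation}\label{NF}
\mc P(v-\mc N)=t^{-\frac12}G-t^{-\frac12}P_{>\mu}Q[\psi,\mc P_0\psi]+\tfrac12t^{-1}\mc N-t^{-2}A\mc N .
\end{equation}
We have \(\|\psi\|\lesssim\mu^{-1}E\) and \(\|\psi_{\theta\theta}\|=\|A\tilde v\|\lesssim E\). Proposition~\ref{prop:decay} gives \(\|v_z\|_{L^\infty}\lesssim t^{-\frac12}E\), so
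\[
\|\mc P_0\psi\|\lesssim\mu^{-1}\|t^{-\frac12}vv_z-t^{-2}Av\|\lesssim\mu^{-1}t^{-1}E(1+E).
\]
By the Leibniz rule and the second inequality in \eqref{1d},
\[
\|AP_{>\mu}Q[\psi,\psi]\|\lesssim\mu^{-1}\big\|Q[\psi,\psi_{\theta\theta}]+Q[\psi_\theta,\psi_\theta]\big\|\lesssim\mu^{-1}\nu^2\|\psi\|_{L^\infty}\|\psi_{\theta\theta}\| .
\]
Combining these bounds with \eqref{sup} and H\"older's inequality, we obtain
\begin{equation}\label{Nbound}
\|\mc N\|+\|A\mc N\|+t^{\frac12}\|Q[\psi,\mc P_0\psi]\|\lesssim t^{-1}\nu^2\mu^{-\frac{11}4}E^2(1+E)\sim T^{-\frac1{16}}E^2(1+E).
\end{equation}

By \eqref{Gbound} and \eqref{Nbound}, the right side of \eqref{NF} is \(O(T^{-1-\frac1{18}}E^2(1+E))\) in \(L^2\). Duhamel's formula in the original variables gives
\[
\|f(T')-f(T)\|\leq\|\mc N(T)\|+\|\mc N(T')\|+\int_T^{T'}\|\mc P(v-\mc N)\|\,dt ,
\]
and the proposition follows.
\end{proof}

\subsection{Proof of global existence}
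Let \(\|u_0\|_{X(0)}\leq\epsilon\ll1\). By Propositions~\ref{prop:local} and~\ref{prop:energy}, there is an absolute constant \(C_1\) such that \(\|u(t)\|_{X(t)}\leq C_1\epsilon\) on \([0,1]\), and
\begin{equation}\label{improve}
\|u(t)\|_{X(t)}\leq C_1\epsilon\,t^{C_1\kappa}\quad\text{on }[1,T]
\end{equation}
whenever \(\|v(t)\|_Y\leq\kappa t^{-\frac12}\) on \([1,T]\) with \(\kappa\leq1\). Set \(\delta=2C_1\epsilon\leq1\) and \(\gamma=10^{-3}\). Suppose that, for some \(T\in[1,T^*)\),
\begin{equation}\label{BS}
\|u(t)\|_{X(t)}\leq\delta t^\gamma\quad\text{on }[1,T].
\end{equation}
Since \(\frac1{18}-3\gamma>\frac1{20}\), Proposition~\ref{prop:incr} gives
\begin{equation}\label{Cauchy}
\|f(s')-f(s)\|\lesssim\delta^2s^{-\frac1{20}},\qquad1\leq s\leq s'\leq\min\{2s,T\}.
\end{equation}

Fix \(t\in[1,T]\). For \(j\geq0\) let \(t_j=\min\{2^j,t\}\) and \(\phi_j=f(t_{j+1})-f(t_j)\). Only finitely many \(\phi_j\) are nonzero, and by \eqref{BS} and \eqref{Cauchy},
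\[
u(t)=S(t)f(1)+\sum_{j\geq0}S(t)\phi_j,\qquad\|S(t)\phi_j\|\lesssim\delta2^{-\frac j{20}},\qquad\|S(t)\phi_j\|_{X(t)}\lesssim\delta2^{\gamma j}.
\]
We apply Proposition~\ref{prop:decay} to each term separately. Since \(\gamma<\frac1{640}\),
\begin{equation}\label{sharp}
t^{\frac12}\|v(t)\|_Y\leq C\delta\Big(1+\sum_{j\geq0}2^{(\gamma-\frac1{640})j}\Big)\leq C_2\delta ,
\end{equation}
where \(C_2\) is absolute.

Choose \(\epsilon_0\) so small that \(\kappa=C_2\delta\) satisfies \(\kappa\leq1\) and \(C_1\kappa\leq\gamma\) for all \(\epsilon\leq\epsilon_0\). Then \eqref{improve} gives \eqref{BS} with \(\delta/2\) in place of \(\delta\). The function \(t\mapsto\|u(t)\|_{X(t)}\) is continuous, and \eqref{BS} holds for \(T=1\). So it holds for every \(T<T^*\), and \(T^*=\infty\) by Proposition~\ref{prop:local}.

The energy bounds of Theorems~\ref{thm:fd} and~\ref{thm:id} now follow from \eqref{improve}. By \eqref{short} and \eqref{sharp}, \(\|u_x\|_{L^\infty}\lesssim\epsilon t^{-\frac12}\) for \(t\leq1\) and \(\|u_x\|_{L^\infty}\lesssim\epsilon t^{-1}\) for \(t\geq1\). This is the asserted pointwise decay.

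\subsection{Proof of scattering}
The estimate \eqref{Cauchy} now holds with \(T=\infty\). Splitting \([t,t']\) at the points \(2^jt\), we get
\[
\|f(t')-f(t)\|\lesssim\epsilon^2\sum_{j\geq0}(2^jt)^{-\frac1{20}}\lesssim\epsilon^2t^{-\frac1{20}},\qquad1\leq t\leq t' .
\]
Hence \(f(t)\) converges in \(L^2\) to some \(W\) at the stated rate. Since \(\|f(t)\|=\|u_0\|\) for all \(t\), we have \(\|W\|=\|u_0\|\). This proves Theorems~\ref{thm:fd} and~\ref{thm:id}.\qed

\end{document}
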